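\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\varOmega}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathsf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Convergence behind wavefronts]{First order convergence behind wavefronts for discontinuous Galerkin schemes of any degree on random meshes}
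\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upwind discontinuous Galerkin schemes for the wave equation on randomly triangulated meshes are studied in a region, behind a discontinuous pulse, where the exact solution vanishes. In two dimensions the error there is shown to be of first order, up to a logarithmic factor, for every polynomial degree $p\ge1$ and with probability arbitrarily close to one. In $N$ dimensions the order is shown to lie between $1$ and $1+(N-2)/(4p+4)$. Order barriers are also obtained for explicit time stepping under the usual CFL condition and for short spacetime tents. The main tool is a formula for the wave scattered by a single mesh cell.
\end{abstract}

\maketitle

\section{Introduction}

Discontinuous Galerkin (DG) schemes are used for waves because they offer high order accuracy on unstructured meshes. For symmetric hyperbolic systems, Drake, Gopalakrishnan, Sch\"oberl and Wintersteiger \cite{DGSW} proved that spatial degree $p$ gives the rate $h^{p+1/2}$, even when the solution is advanced through spacetime tents. They attained this rate on the special meshes of Peterson \cite{Pet}, and reported that generic meshes tend to give $h^{p+1}$. These statements concern globally smooth solutions. Solutions of hyperbolic problems, however, often carry wavefronts. The case for a high order scheme then rests on the expectation that its accuracy is retained away from the fronts.

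For scalar transport this expectation is correct. Local estimates outside a layer of width $O(h^{1/2}|\log h|)$ go back to Johnson, N\"avert and Pitk\"aranta \cite{JNP}. For DG schemes with singular data in one dimension they were proved in \cite{CG,YS,ZS}. Optimal local rates were recently observed for a streamline diffusion method for one-dimensional acoustics \cite{BHL}. For systems on uniform grids, Majda and Osher \cite{MO} showed that errors can spread into smooth regions, but they and Mock and Lax \cite{ML} also showed how to recover accuracy by processing the data and the output. Spurious reflection by changes in a grid is a familiar effect \cite{Tre}. A reduction to first order is known behind \emph{nonlinear} shocks \cite{ESj}. We know of no published result that determines the local order for a multidimensional wave system on typical unstructured meshes.

This paper shows that high order is lost on such meshes, already for the linear wave equation with constant coefficients. Cut each square of a planar grid by one diagonal or by both, according to a coin toss. Launch a square pulse that the DG space represents exactly, and let $\Ec_h$ be the $L^2$ error of the upwind scheme in a fixed region behind the pulse. We prove that for \emph{every} $p\ge1$ and every $\delta>0$ there are $c,C>0$ such that, for all small $h$,
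\begin{equation}\label{eq:main}
c\,h\ \le\ \Ec_h\ \le\ C\,h\,|\log h|^3
\qquad\text{with probability at least }1-\delta .
\end{equation}
In $N\ge2$ dimensions the upper bound is unchanged and the lower bound is $c\,h^{1+(N-2)/(4p+4)}$. The meshes are uniformly shape regular and quasiuniform, and they can be arbitrarily small perturbations of a uniform mesh.

The mechanism is as follows. The scheme damps a wave of frequency $k$ at a rate of order $h^{2p+1}k^{2p+2}$, so the computed front contains frequencies up to $h^{-(2p+1)/(2p+2)}$. The damping rate varies from cell to cell, and so each cell scatters. The scattered waves have the frequency of the incident ones. They are therefore resolved by the mesh, and they travel far from the front before they decay.

Section~\ref{sec:model} describes the model problem. Section~\ref{sec:freq} analyzes one frequency and computes the wave scattered by one cell. It uses the projection of Cockburn, Gopalakrishnan and Sayas \cite{CGS}, which was applied to smooth acoustic waves in \cite{CQ}, and a frequency splitting in the spirit of \cite{MS}. Section~\ref{sec:semi} proves the lower and upper bounds, Theorems~\ref{thm:lower} and~\ref{thm:upper}, which together give \eqref{eq:main}. Section~\ref{sec:time} treats time stepping and tents. For example, an explicit scheme of order $p+1$ satisfying the hypotheses there is less than second order accurate behind the pulse in two and three dimensions.

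Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ independent of $h$, of the frequency, and of the realization of the mesh, and $a\asymp b$ means $a\lesssim b\lesssim a$. The space of polynomials of degree at most $p$ on $K$ is $P_p(K)$, with $P_{-1}=\{0\}$, and $P_p^\perp(K)$ is the orthogonal complement of $P_{p-1}(K)$ in it. We write $(\cdot,\cdot)_D$ and $\ip{\cdot,\cdot}_{\partial D}$ for volume and boundary integrals of products, \emph{without} complex conjugation, and $\|\cdot\|_D$ for the $L^2$ norm. An omitted domain is the whole domain.

\section{A model problem for analysis}\label{sec:model}

\subsection{A pulse for the wave equation}

Let $N\ge2$ and $\om=\RR\times(\RR/\ZZ)^{N-1}$, with points $x=(x_1,x')$. For $u=(q,\mu)$ with values in $\RR^N\times\RR$, consider
\[
\partial_tu+\Ac u=0,\qquad \Ac u=(\nabla\mu,\dv q),\qquad
u(0)=u^0=\mathbf 1_{[0,1]}(x_1)\,\ee,
\]
where $\ee=(e_1,1)$. The solution is $u=\mathbf 1_{[0,1]}(x_1-t)\,\ee$, which vanishes for $x_1<0$ at all times $t\ge0$. We measure the error in $\om_*=\{-2<x_1<-1\}$ by
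\[
\Ec_h^2=\int_0^{10}\|u(t)-u_h(t)\|_{\om_*}^2\,dt=\int_0^{10}\|u_h(t)\|_{\om_*}^2\,dt .
\]

\subsection{Random meshes}

Fix conforming simplicial triangulations $\Tc^0,\Tc^1$ of the unit cube. We require that they agree on its boundary and that opposite faces be triangulated by translates. For integer $1/h$, divide $\om$ into the cubes $Q_j$ of the lattice $h\ZZ^N$. Triangulate $Q_j$ by a scaled copy of $\Tc^{\xi_j}$, where the $\xi_j\in\{0,1\}$ are independent fair coins.

For a simplex $K$ with outward unit normal $n$, and a triangulation $\Tc$, put
\begin{gather*}
\Nc_K=\int_{\partial K}(n,1)(n,1)^t=\operatorname{diag}\Big(\int_{\partial K}nn^t,\ |\partial K|\Big),\\
\Dc(\Tc)=\sum_{K\in\Tc}|K|\,\big(\ee\cdot\Nc_K^{-1}\ee\big)\min_{y\in P_{p-1}(K)}\|x_1^p-y\|_K^2 .
\end{gather*}
As Lemma~\ref{lem:Gamma} will show, $\Dc(\Tc)$ measures the numerical dissipation of a plane wave on $\Tc$. Our lower bounds assume that the two cells dissipate differently:
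\begin{equation}\label{eq:nondeg}
\Dc(\Tc^0)\ne\Dc(\Tc^1).
\end{equation}

\subsection{Spatial discretization}

Let $V_h$ consist of the $L^2$ functions whose components lie in $P_p(K)$ on each element. The upwind DG solution $u_h=(q,\mu)\in V_h$ satisfies $u_h(0)=u^0$ and, for all $(v,w)\in P_p(K)^{N+1}$,
\[
(\partial_tq,v)_K=(\mu,\dv v)_K-\ip{\hat\mu,v\cdot n}_{\partial K},\qquad
(\partial_t\mu,w)_K=(q,\nabla w)_K-\ip{\hat q,w}_{\partial K}.
\]
Here, with $(q_o,\mu_o)$ denoting the trace from the neighboring element,
\[
\hat\mu=\tfrac12(\mu+\mu_o)+\tfrac12(q-q_o)\cdot n,\qquad
\hat q=\tfrac12(q+q_o)\cdot n+\tfrac12(\mu-\mu_o).
\]
This is the discretization of \cite[Example~2.4]{DGSW} with the stabilization matrix halved. The fluxes are characterized by three properties: $\hat\mu$ is single valued, $\hat q=q\cdot n+\mu-\hat\mu$, and $\hat q$ takes opposite values on the two sides of a facet. We write the scheme as $\partial_tu_h=A_hu_h$. The operator $A_h$ is dissipative and $\|A_h\|\lesssim h^{-1}$.

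\subsection{Examples}

Condition \eqref{eq:nondeg} holds for every $p\ge0$ in each of the following cases.

\begin{example}[One diagonal or two]\label{eg:diag}
Let $N=2$. Let $\Tc^0$ cut the square by one diagonal and $\Tc^1$ by both. The factor $\ee\cdot\Nc_K^{-1}\ee$ equals $1$ on both triangles of $\Tc^0$ and on the left and right triangles of $\Tc^1$. It equals $2\sqrt2-1$ on the other two. All remaining factors in $\Dc$ are positive rationals. Hence $\Dc(\Tc^0)$ is rational and $\Dc(\Tc^1)$ is not.
\end{example}

\begin{example}[A small displacement]
Let $\Tc_z$ join an interior point $z$ of the square to the four corners. Then $\Dc(\Tc_z)$ is real analytic in $z$. As $z=(t,t)\to0$, the two collapsing triangles contribute $O(t)$, so $\Dc(\Tc_z)$ tends to the rational value of Example~\ref{eg:diag}. Thus it is not constant. We may take $\Tc^0=\Tc_{(1/2,1/2)}$ and $\Tc^1=\Tc_z$ for almost every $z$, however close to the center.
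\end{example}

\begin{example}[Local refinement in any dimension]
Divide the cube into $\ell^N$ subcubes and let $\Tc^0$ be their barycentric subdivision. For $\Tc^1$, first split each subcube that does not touch the boundary into $2^N$ cubes. Then triangulate all faces of the resulting complex, in order of increasing dimension, by coning from their centers. Since $\Dc$ is translation invariant and scales like length to the power $2p+1+N$, we have $\Dc(\Tc^1)/\Dc(\Tc^0)=2^{-2p-1}+O(1/\ell)$. So \eqref{eq:nondeg} holds for large $\ell$.
\end{example}

\section{Analysis at a fixed frequency}\label{sec:freq}

The results of this section hold for every realization of the mesh. Functions are now complex valued. Unless stated otherwise, $s=1+ik$ with $k\ge4$, and
\[
\ve=(hk)^{p+1},\qquad \beta=\ve^2/h=h^{2p+1}k^{2p+2},\qquad \Theta=1+\beta .
\]

\subsection{Preparatory observations}

For $X=(q,\mu)$ and $Y=(v,w)$, let $[X,Y]_D=(\mu,w)_D-(q,v)_D$. The operator $\Ac$ is symmetric for $[\cdot,\cdot]_\om$. It is skew-adjoint in $L^2$, so $\|(s+\Ac)^{-1}\|\le1$.

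\begin{definition}[Discrete fields]
Let $s\in\mathbb C$. A \emph{discrete field with source} $g=(g_q,g_\mu)$ is an $X=(q,\mu)\in V_h$, with upwind fluxes $\hat\mu,\hat q$, such that $J=\mu-\hat\mu$ satisfies
\begin{equation}\label{eq:field}
\begin{aligned}
(\nabla\mu,v)_K-\ip{J,v\cdot n}_{\partial K}&=(g_q-sq,v)_K,\\
(\dv q,w)_K+\ip{J,w}_{\partial K}&=(g_\mu-s\mu,w)_K
\end{aligned}
\end{equation}
for all $K$ and all $(v,w)\in P_p(K)^{N+1}$.
\end{definition}

Equivalently, $(s-A_h)X$ is the $L^2$ projection of $g$. In particular, the Laplace transform of $u_h$ is the discrete field with source $u^0$. Testing \eqref{eq:field} with $\bar X$ gives the balance
\begin{equation}\label{eq:balance}
s\|\mu\|_K^2+\bar s\|q\|_K^2+\|J\|_{\partial K}^2+\ip{\hat q,\overline{\hat\mu}}_{\partial K}
=(g_\mu,\bar\mu)_K+(\bar g_q,q)_K .
\end{equation}
Testing two discrete fields $X_1,X_2$ against each other gives, on any union $D$ of elements,
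\begin{equation}\label{eq:green}
\Gc_D(X_1,X_2):=\ip{\hat q_1,\hat\mu_2}_{\partial D}-\ip{\hat q_2,\hat\mu_1}_{\partial D}=[g_1,X_2]_D-[g_2,X_1]_D .
\end{equation}
For $D=\om$ this is the reciprocity relation $[g_1,X_2]=[g_2,X_1]$.

\begin{lemma}\label{lem:local}
Let $X$ be a discrete field and $G=g-sX$, for any $s\in\mathbb C$. Let $G^\perp$ be the projection of $G$ onto $P_p^\perp(K)^{N+1}$. Then
\begin{gather}
\|J\|_{\partial K}^2=\frac{N|K|}{2p+N}\big(\Nc_K^{-1}G^\perp,\overline{G^\perp}\big)_K,\label{eq:J}\\
h^{-1/2}\|J\|_{\partial K}+\|\nabla\mu\|_K\lesssim\|G\|_K.\label{eq:Jbound}
\end{gather}
If $s=1+ik$ and $g=0$ on $K$, then also
\begin{equation}\label{eq:Jlower}
\|J\|_{\partial K}^2\gtrsim\min(\beta,h^{-1})\|X\|_K^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a facet of $K$, let $x_F$ be the opposite vertex, and let $y,z\in P_p^\perp(K)$. Since $(x-x_F)\cdot\nabla y-py\in P_{p-1}(K)$, the divergence theorem for $(x-x_F)yz$ gives
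\[
\ip{y,z}_F=c_K|F|\,(y,z)_K,\qquad c_K=\frac{2p+N}{N|K|}
\]
(compare \cite{WH}). Counting dimensions, restriction to $F$ maps $P_p^\perp(K)$ bijectively onto $P_p(F)$. So $J|_F$ is the trace of some $y_F\in P_p^\perp(K)$. Testing \eqref{eq:field} with $P_p^\perp(K)^{N+1}$ gives
\[
c_K\sum_F|F|\,y_F\,(n_F,1)=(-G_q^\perp,G_\mu^\perp).
\]
The square matrix $T$ with columns $|F|^{1/2}(n_F,1)$ satisfies $TT^t=\Nc_K$. Solving for the $y_F$ and using $\|J\|_{\partial K}^2=c_K\sum_F|F|\|y_F\|_K^2$ proves \eqref{eq:J}. This bounds $J$, and the choice $v=\nabla\bar\mu$ in \eqref{eq:field} completes \eqref{eq:Jbound}.

If $g=0$ on $K$, then $Y=(s+\Ac)X|_K$ satisfies $\|Y\|_K\lesssim h^{-1/2}\|J\|_{\partial K}$. Since $\Ac$ lowers the degree, $X=\sum_{i=0}^ps^{-i-1}(-\Ac)^iY$ on $K$. Inverse inequalities now give \eqref{eq:Jlower}.
\end{proof}

We use the following result \cite[Theorem~2.1]{CGS}. For $U=(q,\mu)\in H^1(K)$ there is a unique $\Pi U\in P_p(K)^{N+1}$ such that $U-\Pi U=(e_q,e_\mu)$ is orthogonal to $P_{p-1}(K)^{N+1}$ and $e_q\cdot n+e_\mu$ is orthogonal to $P_p(F)$ on each facet $F$. It satisfies
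\[
\|U-\Pi U\|_K\lesssim h^{p+1}|U|_{H^{p+1}(K)} .
\]
Integration by parts shows that, for $U\in H^1(\om)$,
\begin{equation}\label{eq:Pi}
\Pi U\ \text{ is a discrete field with source }\ (s+\Ac)U-s(U-\Pi U).
\end{equation}
Its fluxes $\hat\mu$ and $\hat q$ are the $L^2(F)$ projections of $\mu$ and $q\cdot n$.

Let $\Pi^i$ denote this projection on a cube triangulated by $\Tc^i$. On the boundary of the cube, $\Pi^0U$ and $\Pi^1U$ have the same fluxes. The scattering pattern of a cell will turn out to be the polynomial
\[
\Gamma(\nu)=\big[(\Pi^1-\Pi^0)Z_\nu,\ x_1^p\,\ee\big]_{(0,1)^N},\qquad Z_\nu=(\nu\cdot x)^{p+1}(\nu,1).
\]

\begin{lemma}\label{lem:Gamma}
If \eqref{eq:nondeg} holds, then $|\Gamma|\gtrsim1$ on a nonempty open subset $\mathcal U$ of the unit sphere on which $\nu_1>\sqrt3/2$.
\end{lemma}

\begin{proof}
Let $V=x_1^{p+1}(-e_1,1)=(-1)^{p+1}Z_{-e_1}$. Take $s=0$. Then $\Pi^iV$ satisfies \eqref{eq:field} in the unit cube with source $\Ac V=(p+1)x_1^p(e_1,-1)$. Sum \eqref{eq:balance} over $\Tc^i$ and use \eqref{eq:J}:
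\[
\frac{N(p+1)^2}{2p+N}\,\Dc(\Tc^i)+b=-(p+1)\,[\Pi^iV,x_1^p\,\ee]_{(0,1)^N}.
\]
The boundary term $b$ is the same for $i=0,1$, so $\Gamma(-e_1)\ne0$. The sphere is connected and $\Gamma$ is analytic on it. Hence $\Gamma$ cannot vanish identically near $e_1$.
\end{proof}

\subsection{Splitting of discrete fields}

For a nonempty closed set $S\subseteq\om$, define the weight
\[
\omega(x)=\big(1+\theta k\operatorname{dist}(x,S)\big)^{-(N+p+1)},
\]
where $\theta\in(0,1]$ is fixed below. The choice $S=\om$ gives $\omega=1$. Put $\|X\|_\omega=\|\omega X\|$ and, with derivatives taken elementwise,
\[
\nn{U}_D^2=\sum_{i=0}^{p+1}k^{-2i}\|\nabla^iU\|_D^2,\qquad
\nn{U}_\omega^2=\sum_{i=0}^{p+1}k^{-2i}\|\nabla^iU\|_\omega^2 .
\]
Fix a real, even, smooth function $\phi$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Let $L$ and $\tilde L$ be the Fourier multipliers with symbols $\phi(\zeta/(\Lambda k))$ and $\phi(\zeta/(2\Lambda k))$, where $\Lambda\ge1$. Then $L\tilde L=L$. Their kernels decay rapidly on the scale $1/k$, while $\omega(x)/\omega(y)\le(1+k|x-y|)^{N+p+1}$. Hence, for fixed $\Lambda$, the operators $k^{-i}\nabla^iL$ and $k^{-i}\nabla^i\tilde L$ are bounded in the norms with weights $\omega^{\pm1}$.

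\begin{lemma}\label{lem:garding}
There are $\theta,\Lambda,c_0>0$ such that, if $hk\le c_0$, every discrete field $X$ with source $g$ satisfies
\[
\|X\|_\omega\lesssim\|LX\|_\omega+k^{-1}\|g\|_\omega .
\]
\end{lemma}

\begin{proof}
Let $\omega_K$ be the value of $\omega$ at the barycenter of $K$. For neighboring elements, $|\omega_K^2-\omega_{K'}^2|\lesssim\theta hk\,\omega_K^2$. By \eqref{eq:Jbound},
\begin{equation}\label{eq:flux}
\|\hat q\|_{\partial K}+\|\hat\mu\|_{\partial K}\lesssim h^{-1/2}\|X\|_K+h^{1/2}\|g-sX\|_K .
\end{equation}
Multiply the imaginary part of \eqref{eq:balance} by $\omega_K^2/k$ and sum. The flux terms cancel except for the differences of the weights, so
\[
\|q\|_\omega^2\lesssim\|\mu\|_\omega^2+k^{-1}\|g\|_\omega\|X\|_\omega+\theta\big(\|X\|_\omega+h\|g\|_\omega\big)^2 .
\]
For small $\theta$, this gives $\|X\|_\omega\lesssim\|\mu\|_\omega+k^{-1}\|g\|_\omega$.

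The jumps of $\mu$ are differences of values of $J$. So \eqref{eq:Jbound} and nodal averaging \cite{KP} give a continuous piecewise polynomial $\tilde\mu$ with
\[
h^{-1}\|\mu-\tilde\mu\|_\omega+\|\nabla\tilde\mu\|_\omega\lesssim\|g-sX\|_\omega .
\]
Also $\|\tilde\mu-L\tilde\mu\|_\omega\lesssim(\Lambda k)^{-1}\|\nabla\tilde\mu\|_\omega$. Therefore
\[
\|\mu-L\mu\|_\omega\lesssim(\Lambda^{-1}+hk)\big(\|X\|_\omega+k^{-1}\|g\|_\omega\big),
\]
with a constant independent of $\Lambda$. Choose $\Lambda$ large and $c_0$ small.
\end{proof}

We now fix $\theta$ and $\Lambda$, and allow ourselves to decrease $c_0$. Call $U^{\rm ex}\in H^1(\om)$ \emph{admissible} if it is in $H^{p+1}$ on each cube and $\nn{U^{\rm ex}}<\infty$. Let $f=(s+\Ac)U^{\rm ex}$, and let $U_h$ be the discrete field with source $f$. The standard energy estimate, obtained by testing with $U_h$ minus the $L^2$ projection of $U^{\rm ex}$ (see \cite[Lemmas~3.2 and~3.7]{DGSW}), holds whenever $\operatorname{Re}s=1$:
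\begin{equation}\label{eq:standard}
\|U_h-U^{\rm ex}\|\lesssim h^{p+1/2}\|\nabla^{p+1}U^{\rm ex}\| .
\end{equation}
We split $U_h=\Pi U+E$, where
\begin{equation}\label{eq:split}
W=\tilde L(U_h-U^{\rm ex}),\qquad U=U^{\rm ex}+W,\qquad R=(s+\Ac)W .
\end{equation}

\begin{lemma}[Splitting]\label{lem:split}
If $hk\le c_0$, then
\begin{gather}
\|R\|_\omega\lesssim\beta\nn{U}_\omega,\qquad
\|E\|_\omega+\|U_h-U\|_\omega\lesssim\ve\nn{U}_\omega,\label{eq:split1}\\
\nn{U}\lesssim\Theta^{1/2}\nn{U^{\rm ex}},\qquad
\nn{W}\lesssim\|R\|\lesssim\beta\,\Theta^{1/2}\nn{U^{\rm ex}}.\label{eq:split2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Pi}, $E$ is a discrete field with source $s(U-\Pi U)-R$. Since $L(U_h-U)=0$, we have $LE=L(U-\Pi U)$. Lemma~\ref{lem:garding} therefore gives
\begin{equation}\label{eq:E}
\|E\|_\omega+\|U_h-U\|_\omega\lesssim\ve\nn{U}_\omega+k^{-1}\|R\|_\omega .
\end{equation}
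Let $\Phi\in L^2$ and $\Psi=\tilde L\Phi$. Reciprocity between $U_h$ and $\Pi\Psi$ gives
\[
[R,\Phi]=[U_h,(s+\Ac)\Psi]-[f,\Psi]=[sU_h-f,\Psi-\Pi\Psi].
\]
Here $sU_h-f=s(U_h-U)+R-\Ac U$. Moreover, $\Psi-\Pi\Psi$ is orthogonal to $P_{p-1}(K)^{N+1}$ on each element, and $\|\omega^{-1}(\Psi-\Pi\Psi)\|\lesssim\ve\|\omega^{-1}\Phi\|$. By duality,
\[
\|R\|_\omega\lesssim\ve\big(k\|U_h-U\|_\omega+\|R\|_\omega+h^pk^{p+1}\nn{U}_\omega\big).
\]
Insert \eqref{eq:E}, use $k\ve^2\le\beta$, and absorb $\ve\|R\|_\omega$. This proves \eqref{eq:split1}, because $\beta/k\le\ve$. Finally, \eqref{eq:standard} bounds $\nn{U}$, and $\nn{W}\lesssim\|W\|\le\|R\|$ because $W$ is band limited.
\end{proof}

\subsection{Scattering by one cell}

Consider two meshes that differ only in one cube $Q$, and label them by the triangulation $\Tc^i$ used there. Let $U^{\rm ex},Z^{\rm ex}$ be admissible, with sources $f,\psi$, and let $U_h^i,Z_h^i$ be the discrete fields with these sources. Apply \eqref{eq:split} to $U_h^1$, obtaining $U,W,R,E$, and to $Z_h^0$, obtaining $Z,W',R',E'$. Put
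\[
a_Q=\ve\nn{U}_Q+\|E\|_Q+k^{-1}\|R\|_Q,\qquad
a'_Q=\ve\nn{Z}_Q+\|E'\|_Q+k^{-1}\|R'\|_Q .
\]

\begin{lemma}[Scattering formula]\label{lem:cell}
If $hk\le c_0$, then
\begin{gather*}
[U_h^1-U_h^0,\psi]=[(\Pi^1-\Pi^0)Z,\Ac U]_Q+O(k\,a_Qa_Q'),\\
|[(\Pi^1-\Pi^0)Z,\Ac U]_Q|\lesssim\beta\nn{Z}_Q\nn{U}_Q .
\end{gather*}
The second bound holds for arbitrary $Z,U\in H^{p+1}(Q)$.
\end{lemma}

\begin{proof}
The second bound holds because $(\Pi^1-\Pi^0)Z$ is orthogonal to $P_{p-1}(Q)^{N+1}$.

For the first, reciprocity gives $[U_h^0,\psi]=[f,Z_h^0]$. The meshes agree outside $Q$, so \eqref{eq:green} on $\om\setminus Q$ gives
\[
[U_h^1-U_h^0,\psi]=\Gc_Q(U_h^1,Z_h^0)+[\psi,U_h^1]_Q-[f,Z_h^0]_Q .
\]
The form $\Gc_Q$ involves only fluxes on $\partial Q$, where $\Pi^0$ and $\Pi^1$ agree. Hence
\[
\Gc_Q(U_h^1,Z_h^0)=\Gc_Q(U_h^1,\Pi^1Z)+\Gc_Q(\Pi^0U,E')+\Gc_Q(E,E').
\]
In each of the first two terms both fields live on the same mesh, so \eqref{eq:green} and \eqref{eq:Pi} apply. With all brackets taken over $Q$, we obtain
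\begin{align*}
[U_h^1-U_h^0,\psi]_\om={}&[f,(\Pi^1-\Pi^0)Z]+s[Z-\Pi^1Z,U_h^1]-s[Z-\Pi^0Z,\Pi^0U]\\
&+[R',\Pi^0U-U_h^1]+[R-s(U-\Pi^0U),E']+\Gc_Q(E,E').
\end{align*}
In the first line, replacing $U_h^1$ and $\Pi^0U$ by $U$ costs $O(ka_Qa'_Q)$ and leaves $[(\Pi^1-\Pi^0)Z,f-sU]$. Here $f-sU=\Ac U-R$. All terms containing $R$, $R'$ or $U-\Pi^0U$ are $O(ka_Qa'_Q)$.

It remains to bound $\Gc_Q(E,E')$. Let $\hat q,\hat\mu$ be the fluxes of $E$, and let $m$ be the mean of its scalar component on one element of $Q$. The function $G$ of Lemma~\ref{lem:local} for $E$ satisfies $\|G\|_Q\lesssim ka_Q$. Use \eqref{eq:Jbound} along chains of elements of $Q$, then \eqref{eq:flux}, and then $w=1$ in \eqref{eq:field}. This gives
\begin{gather*}
\|\hat\mu-m\|_{\partial Q}\lesssim h^{1/2}ka_Q,\qquad |m|\lesssim h^{-N/2}a_Q,\\
\|\hat q\|_{\partial Q}\lesssim h^{-1/2}a_Q,\qquad |\ip{\hat q,1}_{\partial Q}|\lesssim h^{N/2}ka_Q .
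\end{gather*}
The same bounds hold for $E'$. Hence
\[
\ip{\hat q,\hat\mu'}_{\partial Q}=\ip{\hat q,\hat\mu'-m'}_{\partial Q}+m'\ip{\hat q,1}_{\partial Q}=O(ka_Qa'_Q).
\]
The other term of $\Gc_Q(E,E')$ is symmetric.
\end{proof}

\section{Analysis of semidiscretization}\label{sec:semi}

Write $\Delta_jY$ for the value of $Y$ at $\xi_j=1$ minus its value at $\xi_j=0$. Fixing one coin at most doubles the expectation of a nonnegative variable, a fact we use without comment.

Suppose the source is $f=c(x_1)\ee$, where $c\in L^2(\RR)$ is constant on lattice intervals. Then $U^{\rm ex}=y(x_1)\ee$ with $sy+y'=c$. This function is admissible, and
\begin{equation}\label{eq:y}
\nn{U^{\rm ex}}\lesssim\|y\|+k^{-1}\|c\| .
\end{equation}
For the pulse, $y=0$ when $x_1<0$, $y=(e^{-s(x_1-1)}-e^{-sx_1})/s$ when $x_1>1$, and $\nn{U^{\rm ex}}\lesssim k^{-1}$. Unless stated otherwise, $U_h=U_h(s)$ now denotes the Laplace transform of $u_h$.

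\subsection{Lower bound}

The next lemma is a variant, allowing errors, of the Littlewood--Offord inequality of Erd\H os \cite{Erd}. See \cite{FKS} for related results.

\begin{lemma}\label{lem:LO}
Let $Y$ be a real function of $d$ fair coins, and suppose $\Delta_jY=m_j+r_j$ with constants $|m_j|\le\tau$. Then
\[
\PP(|Y|\le\tau)\sum_j|m_j|\le4\tau\sqrt d+\sum_j\EE|r_j| .
\]
\end{lemma}

\begin{proof}
After relabeling the sides of the coins, $m_j\ge0$. Let $\tilde Y$ be $Y$ truncated to $[-2\tau,2\tau]$. Truncation is monotone and $1$-Lipschitz, so $\Delta_j\tilde Y\ge m_j\mathbf 1_{\{|Y|\le\tau\}}-|r_j|$. On the other hand,
\[
\sum_j\EE\Delta_j\tilde Y=2\,\EE\Big[\tilde Y\sum_j(2\xi_j-1)\Big]\le4\tau\sqrt d.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:nondeg} and let $\delta\in(0,1)$. There are $\beta_0,c,h_0>0$ such that, if $h\le h_0$, $k\ge h^{-1/4}$ and $\beta=h^{2p+1}k^{2p+2}\le\beta_0$, then
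\[
\PP\big(\Ec_h\ge c\,\beta\,h^{N/2}k^{N/2-1}\big)\ge1-\delta .
\]
\end{proposition}

\begin{proof}
Take $\beta_0\le1$. Then $hk\to0$ and $k\to\infty$ as $h\to0$. All $o(1)$ terms below are uniform in the remaining parameters.

\emph{Step 1: Observables.} Fix $0\le\chi\in C_c^\infty(-2,-1)$ with integral $1$, and $\rho\in C_c^\infty(3,10)$ with $\rho=1$ on $[4,9]$. Let $\mathcal S$ be the set of $(\lambda,\zeta')\in[k,2k]\times2\pi\ZZ^{N-1}$ for which there is a unit vector $\nu=(\nu_1,\zeta'/\lambda)$ in the set $\mathcal U$ of Lemma~\ref{lem:Gamma}. The measure of $\mathcal S$ (Lebesgue times counting) is $\asymp k^N$. On $\mathcal S$, define
\[
\psi=\big(0,\chi(x_1)e^{-i\lambda\nu\cdot x}\big),\qquad
Y=\int\rho(t)e^{-(1+i\lambda)t}[u_h(t),\psi]\,dt .
\]
The Cauchy--Schwarz inequality in $x_1$ and Parseval's identity in $(t,x')$ give
\begin{equation}\label{eq:bessel}
\int_{\mathcal S}|Y|^2\lesssim\Ec_h^2 .
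\end{equation}
With $\hat\rho(\alpha)=\int\rho(t)e^{-i\alpha t}dt$, we also have
\begin{equation}\label{eq:Y}
Y=\frac1{2\pi}\int\hat\rho(\alpha)\,[U_h(s),\psi]\,d\alpha,\qquad s=1+i(\lambda-\alpha).
\end{equation}
Since $\|U_h(s)\|\le\|u^0\|$, the range $|\alpha|>k^{1/4}$ contributes less than any power of $h$. So assume $|\alpha|\le k^{1/4}$.

\emph{Step 2: Reduction to exact waves.} Let $Z^{\rm ex}=(s+\Ac)^{-1}\psi$, so that $\nn{Z^{\rm ex}}\lesssim1$. Let $j$ range over the $h^{-N}$ cubes in $\{2\le x_1\le3\}$, and put
\[
B_j=[(\Pi^1-\Pi^0)Z^{\rm ex},\Ac U^{\rm ex}]_{Q_j}.
\]
By Lemma~\ref{lem:cell}, $\Delta_j[U_h,\psi]-B_j$ is bounded by a multiple of
\[
k\,a_{Q_j}a'_{Q_j}+\beta\big(\nn{W}_{Q_j}\nn{Z}_{Q_j}+\nn{U^{\rm ex}}_{Q_j}\nn{W'}_{Q_j}\big).
\]
Take expectations and apply the Cauchy--Schwarz inequality in $j$ and in the coins. Lemma~\ref{lem:split} with $\omega=1$ gives
\begin{equation}\label{eq:rem}
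\sum_j\EE\big|\Delta_j[U_h,\psi]-B_j\big|\lesssim(k\ve^2+\beta^2)k^{-1}=(hk+\beta)\,\beta/k .
\end{equation}

\emph{Step 3: The main term.} We have $Z^{\rm ex}=(-\nabla w/s,w)$, where $(s^2-\nabla\cdot\nabla)w=s\chi e^{-i\lambda\nu\cdot x}$. Let
\[
\kappa=(s^2+|\zeta'|^2)^{1/2}=i\lambda\nu_1+(1-i\alpha)/\nu_1+o(1).
\]
For $x_1>-1$,
\[
w=\frac{s}{2\kappa}e^{-i\zeta'\cdot x'}\int e^{-\kappa(x_1-z)}\chi(z)e^{-i\lambda\nu_1z}\,dz .
\]
Thus on $Q_j$, both $Z^{\rm ex}=w\,(\nu+o(1),1)$ and $\Ac U^{\rm ex}=-sy\,\ee$ are exponentials. Their exponent vectors are $-i\lambda(\nu+o(1))$ and $-i\lambda(e_1+o(1))$. Expand them about the lowest corner $x$ of $Q_j$. The operator $\Pi^1-\Pi^0$ annihilates polynomials of degree $p$, and its range is orthogonal to those of degree $p-1$. Since $\Pi$ commutes with dilations and translations,
\[
B_j=\frac{(-i\lambda)^{2p+2}h^{2p+1+N}}{p!\,(p+1)!}\big(y(x_1)w(x)\Gamma(\nu)+o(1/k)\big).
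\]
With the travel time $t_z=x_1+(x_1-z)/\nu_1\in[5,9]$,
\[
y\,w=\frac{e^{-i\lambda(\nu\cdot x+x_1)}}{2i\lambda\nu_1}\int\Big(e^{i\lambda}e^{-(1-i\alpha)(t_z-1)}-e^{-(1-i\alpha)t_z}\Big)\chi(z)\,dz+o(1/k).
\]
Integration against $\hat\rho(\alpha)/2\pi$ replaces $e^{i\alpha t_z}$ and $e^{i\alpha(t_z-1)}$ by $\rho(t_z)=\rho(t_z-1)=1$. The integral over $z$ then becomes $(e^{1+i\lambda}-1)\int e^{-t_z}\chi\,dz$, whose modulus is $\asymp1$. Together with \eqref{eq:rem}, this shows that $\Delta_jY=m_j+r_j$ with deterministic $m_j$ and
\begin{equation}\label{eq:mr}
|m_j|\asymp h^N\beta/k,\qquad \sum_j\EE|r_j|\le\big(C\beta+o(1)\big)\beta/k .
\end{equation}

\emph{Step 4: Anticoncentration.} Let $\tau=\gamma h^{N/2}\beta/k$ with $\gamma>0$ fixed. For small $h$, $\tau\ge\max_j|m_j|$. Either the real parts or the imaginary parts of the $m_j$ have absolute sum $\gtrsim\beta/k$. Apply Lemma~\ref{lem:LO} to that part of $Y$, conditionally on the coins outside the slab, and average. This gives
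\[
\PP(|Y|\le\tau)\le C(\gamma+\beta_0)+o(1).
\]
Choose $\gamma$, $\beta_0$ and $h_0$ so that the right side is at most $\delta/2$. By Markov's inequality, with probability at least $1-\delta$ we have $|Y|>\tau$ on at least half of $\mathcal S$. Then \eqref{eq:bessel} gives $\Ec_h^2\gtrsim k^N\tau^2$.
\end{proof}

\begin{theorem}[Order barrier]\label{thm:lower}
Let $N\ge2$ and $p\ge0$, and assume \eqref{eq:nondeg}. For every $\delta\in(0,1)$ there are $c,h_0>0$ such that
\[
\PP\Big(\Ec_h\ge c\,h^{1+\frac{N-2}{4p+4}}\Big)\ge1-\delta\qquad\text{for all }h\le h_0 .
\]
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:lower}, choose $k$ so that $\beta=\beta_0$.
\end{proof}

\begin{remark}
Postprocessing on the mesh scale does not remove the barrier. Suppose $u_h$ is convolved in space with a kernel of unit mass, bounded $L^1$ norm and width $O(h)$. Since $hk\to0$, this only replaces $\chi$ by $\chi+o(1)$ in the test functions $\psi$, and the proof is unchanged.
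\end{remark}

\subsection{Upper bound}

We begin with the frequencies that are damped before they can reach $\om_*$. The argument uses exponential weights in the manner of Combes and Thomas \cite{CT}.

\begin{lemma}\label{lem:high}
There is $c>0$ such that $\|U_h\|_{\om_*}\lesssim\exp(-c\min(\beta,h^{-1}))$ for all $k\ge4$.
\end{lemma}

\begin{proof}
Let $b=c'\min(\beta,h^{-1})$. Let $d_K$ be the distance from the barycenter of $K$ to $\{x_1\ge-h\}$, capped at $1$. Multiply the real part of \eqref{eq:balance} by $e^{2bd_K}$ and sum. The weight changes only between elements in $\{x_1<0\}$, where the source vanishes. The uncancelled flux terms of such an element are bounded by
\[
Cbh\,e^{2bd_K}\big(h^{-1}\|U_h\|_K^2+\|J\|_{\partial K}^2\big).
\]
For small $c'$, \eqref{eq:Jlower} lets us absorb them in $e^{2bd_K}\|J\|_{\partial K}^2$. Hence $\sum_Ke^{2bd_K}\|U_h\|_K^2\le\|u^0\|\|U_h\|\lesssim1$.
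\end{proof}

For the other frequencies, we reduce the error to the left-going part of $W$. For $X=(q,\mu)$, write $X_-=\mu-q_1$.

\begin{lemma}\label{lem:left}
If $hk\le c_0$, then $\|U_h\|_{\om_*}\lesssim\|W_-\|+\Theta^{1/2}(\ve^2+h^{p+1})/k$.
\end{lemma}

\begin{proof}
Let $M(a)=\|U_h\|_{\{x_1<a\}}$, and let $x_1=b<0$ be a lattice plane. On it, let $\hat q$ be the flux from the left. Then $\hat\mu-\hat q$ is the trace of $(U_h)_-$ from the right. Summing the real part of \eqref{eq:balance} over $\{x_1<b\}$ gives
\[
M(b)^2\le-\operatorname{Re}\int_{x_1=b}\hat q\,\overline{\hat\mu}\le\frac14\int_{x_1=b}|\hat\mu-\hat q|^2 .
\]
For $a\in\{-1,-\frac12\}$, average this over the lattice planes in $S=\{a\le x_1\le a+\frac14\}$. An inverse trace inequality gives $M(a)\lesssim\|(U_h)_-\|_S$. Since $U^{\rm ex}=0$ on $S$, \eqref{eq:split1} with the weight of $S$ gives
\[
M(a)\lesssim\|W_-\|+\ve\nn{U}_\omega .
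\]
Now $\nn{U}_\omega\lesssim\nn{U^{\rm ex}}_\omega+\|U_h-U^{\rm ex}\|_\omega$, and $\omega\lesssim k^{-p-1}$ for $x_1\ge a+\frac12$. So by \eqref{eq:standard},
\[
M(a)\lesssim\|W_-\|+\ve M(a+\tfrac12)+\ve\,\Theta^{1/2}k^{-p-2},\qquad M(0)\lesssim\Theta^{1/2}/k .
\]
Apply this with $a=-\frac12$ and then with $a=-1$.
\end{proof}

\begin{lemma}[Fluctuation]\label{lem:var}
If $hk\le c_0$, then $\EE\|W-\EE W\|^2\lesssim\Theta^4\beta^2h^2/k$.
\end{lemma}

\begin{proof}
The Efron--Stein inequality \cite{ES}, applied to the coordinates of $W$ in an orthonormal basis, states that
\[
\EE\|W-\EE W\|^2\le\tfrac14\sum_j\EE\|\Delta_jW\|^2 .
\]
Here $\|\Delta_jW\|$ is the supremum of $|\Delta_j[U_h,\psi]|$ over $\psi=\tilde L\Phi$ with $\|\Phi\|=1$. We apply Lemma~\ref{lem:cell} with such a $\psi$.

By \eqref{eq:split2}, $Z=(s+\Ac)^{-1}(\psi+R')$ with $\|\psi+R'\|\lesssim\Theta^{3/2}$. The spectrum of $\psi+R'$ lies in $|\zeta|\le4\Lambda k$. The symbol of $(s+\Ac)^{-1}$ is a normal matrix with eigenvalues $1/s$ and $1/(s\pm i|\zeta|)$. Summing over shells of unit width, its $L^2$ norm on this ball is $O(k^{(N-1)/2})$. Hence
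\[
k^{-i}\|\nabla^iZ\|_{L^\infty}\lesssim\Theta^{3/2}k^{(N-1)/2},\qquad 0\le i\le p+1 .
\]
Since $N\ge2$ and $hk\le1$, it follows that $\nn{Z}_{Q_j}\lesssim\Theta^{3/2}hk^{1/2}$. The weight of $S=Q_j$ has $\int\omega^2\lesssim k^{-N}$, so \eqref{eq:split1} gives
\[
a'_{Q_j}\lesssim\ve\nn{Z}_\omega\lesssim\ve\,\Theta^{3/2}k^{-1/2}.
\]
Using $\beta h=\ve^2$, Lemma~\ref{lem:cell} now yields $\|\Delta_jW\|\lesssim\Theta^{3/2}k^{1/2}\ve\,a_{Q_j}$. Finally, $\sum_j\EE a_{Q_j}^2\lesssim\ve^2\Theta k^{-2}$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}[Mean]\label{lem:mean}
If $hk\le c_0$, then $\|\EE W_-\|^2\lesssim\Theta\beta^2k^{-4}$.
\end{lemma}

\begin{proof}
The functions $\EE W$ and $\EE R$ are invariant under lattice translations in $x'$. They are band limited below $2\pi/h$, so they do not depend on $x'$. Hence $(s-\partial_1)\EE W_-=\EE R_-$, and the symbol of $s-\partial_1$ is $1+i(k-\zeta_1)$. By \eqref{eq:split2}, the frequencies $|\zeta_1-k|\ge k/2$ contribute $O(\Theta\beta^2k^{-4})$.

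Divide $[k/2,3k/2]$ into intervals $I$ with lengths between $\frac12$ and $1$. Let $P_I$ be the Fourier projection in $x_1$ onto $I+(2\pi/h)\ZZ$. It is a strong limit of linear combinations of lattice translations. For the sources $c(x_1)\ee$ considered in \eqref{eq:y}, the map $c\mapsto\EE R$ is linear and bounded. It commutes with lattice translations because the coins are identically distributed. So it commutes with $P_I$.

For $c=\mathbf 1_{[0,1]}$ we have $|\hat c(\zeta_1)|\le2/|\zeta_1|$, and therefore $\|P_Ic\|\lesssim k^{-1}$. On $I+(2\pi/h)\ZZ$, the symbol $1+i(k+\zeta_1)$ of $s+\partial_1$ has modulus $\gtrsim k$. By \eqref{eq:y}, the exact solution for the source $(P_Ic)\ee$ has norm $\nn{\cdot}\lesssim k^{-2}$. So \eqref{eq:split2} gives $\|P_I\EE R\|^2\lesssim\Theta\beta^2k^{-4}$. Multiply by $(1+\operatorname{dist}(k,I))^{-2}$ and sum over $I$.
\end{proof}

\begin{theorem}[Error estimate behind the pulse]\label{thm:upper}
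Let $N\ge2$ and $p\ge1$. For all small $h$,
\[
\EE\,\Ec_h^2\lesssim h^2|\log h|^6 .
\]
If $N=2$ and \eqref{eq:nondeg} holds, then \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Since $u_h$ is real, Plancherel's theorem gives $\Ec_h^2\lesssim\int_0^\infty\|U_h(1+ik)\|_{\om_*}^2dk$. Define $k_*$ by $h^{2p+1}k_*^{2p+2}=C_*|\log h|$. Then $hk_*\to0$.

The range $k\le4$ contributes $O(h^{2p+1})$ by \eqref{eq:standard}. For large $C_*$, the range $k_*\le k\le h^{-3}$ contributes $O(h^2)$ by Lemma~\ref{lem:high}. For $k\ge h^{-3}$ we have $\|U_h\|\lesssim1/k$, which contributes $O(h^3)$.

By Lemmas~\ref{lem:left}--\ref{lem:mean}, the expected contribution of the remaining range is at most a multiple of
\[
\int_4^{k_*}\Theta^4\Big(\frac{\beta^2h^2}{k}+\frac{\beta^2}{k^4}+\frac{h^{2p+2}}{k^2}\Big)dk\lesssim|\log h|^6\big(h^2+k_*^{-3}\big).
\]
For $p\ge1$ we have $k_*^{-3}\lesssim h^{3(2p+1)/(2p+2)}\le h^2$. The last assertion follows from Markov's inequality and Theorem~\ref{thm:lower}.
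\end{proof}

\section{Analysis of time stepping and tents}\label{sec:time}

\subsection{Explicit schemes under the usual CFL condition}

Let $u_h^l=\mathcal R(\Delta t\,A_h)^lu^0$ and $t_l=l\Delta t$, where $\mathcal R$ is a polynomial with $\mathcal R(z)=e^z+O(z^{m+1})$. This covers explicit Runge--Kutta schemes. It also covers the structure-aware Taylor schemes of \cite{DGSW,GS} when the fronts are flat. We assume the local stability condition of Kreiss and Wu \cite{KW}: $|\mathcal R|\le1$ on a half disc $\{|z|\le r,\ \operatorname{Re}z\le0\}$. The classical third and fourth order schemes satisfy it.

\begin{theorem}[Order barrier for explicit schemes]\label{thm:RK}
Assume \eqref{eq:nondeg}, let $1\le m\le2p+1$, and let $\Delta t=\sigma h$ with $\sigma>0$ fixed and sufficiently small. For every $\delta\in(0,1)$ there is $c>0$ such that, for all small $h$, with probability at least $1-\delta$,
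\[
\Big(\Delta t\sum_{t_l\le10}\|u(t_l)-u_h^l\|_{\om_*}^2\Big)^{1/2}\ge c\,h^{(2p+1+N/2)/(m+1)} .
\]
\end{theorem}

\begin{proof}
Choose $k$ so that $\Delta t^mk^{m+1}=\eta$, a small constant. Since $m\le2p+1$, $\beta$ is small when $\eta$ is. In the proof of Proposition~\ref{prop:lower}, replace the time integral defining $Y$ by the corresponding sum over the $t_l$. Then \eqref{eq:bessel} holds by the discrete Parseval identity. In place of \eqref{eq:Y} we have
\begin{gather*}
Y=\frac1{2\pi i}\oint\varphi(z)\,[(z-A_h)^{-1}u^0,\psi]\,dz,\\
\varphi(z)=\Delta t\sum_l\rho(t_l)\,g(z)^l,\qquad g(z)=\mathcal R(\Delta t\,z)e^{-(1+i\lambda)\Delta t}.
\end{gather*}
The contour bounds a left half disc with center $1$ and deterministic radius $C/h\ge\|A_h\|+2$. On it the resolvent has norm at most $1$.

For small $\sigma$, local stability gives $|g|^l\lesssim1$ on the contour for $t_l\le10$. Since $\mathcal R'(0)=1$, we also have
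\[
|g(z)-1|\ge\Delta t\,\big(c|z-1-i\lambda|-C\eta\big).
\]
Repeated summation by parts shows that the part of the contour with $|z-1-i\lambda|>k^{1/4}$ contributes less than any power of $h$. On the rest, $z=1+i(\lambda-\alpha)$ and $g=\exp(-i\Delta t(\alpha+O(\eta)))$. By Poisson summation, $\varphi=\hat\rho(\alpha+O(\eta))$ up to terms smaller than any power of $h$. Therefore
\[
\int_{|\alpha|\le k^{1/4}}|\varphi-\hat\rho|\,d\alpha\le C\eta+o(1).
\]
Steps 2 and 3 give $\sum_j\EE|\Delta_j[U_h,\psi]|\lesssim\beta/k$. So \eqref{eq:mr} holds with $C\beta$ replaced by $C(\beta+\eta)$, and Step 4 applies. Finally, $\beta h^{N/2}k^{N/2-1}\asymp h^{(2p+1+N/2)/(m+1)}$.
\end{proof}

For $m=p+1$ and $N\le3$, the exponent is less than $2$ for every $p$. For a scheme of order at least $2p+1$, it is the exponent of Theorem~\ref{thm:lower}.

\subsection{Short tents}

\begin{proposition}
Consider the mapped tent pitching semidiscretization of \cite{DGSW} with the upwind flux on our meshes. Suppose it is run on slabs of height $H\le h^{N+2}$, each filled by a bounded number of layers of tents. Then Theorems~\ref{thm:lower} and~\ref{thm:upper} hold for it.
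\end{proposition}

\begin{proof}
On layer $i$, the scheme has the form $\partial_{\hat t}(M\hat u_h)=A^{(i)}\hat u_h$ for $0\le\hat t\le1$. Here $A^{(i)}$ is the DG operator weighted by the layer thickness, and $M=I$ on flat fronts. We have $\|A^{(i)}\|+\|M-I\|\lesssim H/h$, and $\sum_iA^{(i)}=HA_h$ over a slab. So the slab propagator is $I+HA_h+O(H^2/h^2)$, and it differs from $e^{HA_h}$ by $O(H^2/h^2)$. Both operators are contractions \cite[Lemma~3.6]{DGSW}. Within a slab, both solutions change by $O(H/h)$. They therefore differ by $O(H/h^2)=O(h^N)$ in $L^2(\om\times(0,10))$, which is negligible in both theorems.
\end{proof}

\section{Conclusion}

On typical meshes from a simple random family, raising the degree of the upwind DG scheme does not give high order accuracy behind a discontinuous wavefront. In two dimensions the local order is exactly one, up to a logarithmic factor, for every $p\ge1$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). This happens although the coefficients are constant, the data are represented exactly, and the solution is zero where the error is measured. The local error estimates known for scalar transport therefore do not extend to the wave equation, even if one is willing to discard most of the meshes in the family.

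Several questions remain. For $N\ge3$, our bounds leave the interval between the orders $1$ and $1+(N-2)/(4p+4)$. For explicit time stepping we proved only a lower bound (Theorem~\ref{thm:RK}). Tents of height comparable to $h$ are not covered, and neither are systems other than the wave equation. Finally, the results are asymptotic, and we have not estimated the mesh size at which the scattered waves begin to dominate in practice.

\end{document}
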